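\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title[Large time behavior for a cross-attraction system]{Large time behavior of weak solutions to a degenerate cross-attraction system in the strongly subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species chemotaxis system with porous medium diffusion and cross-attraction in $\R^3$, for exponents at which stationary clusters of arbitrarily small mass exist. No symmetry or smallness is assumed. If both exponents exceed $3/2$, every solution converges, up to translations, to the unique stationary state with its masses. If one exponent is below $6/5$ and the other is large enough, every solution which does not decay to zero converges to a single aggregate. This aggregate contains all of one species and a limited amount of the other, and the excess evaporates as a Barenblatt solution. The main tool is a modified second moment whose first variation is convex, and is affine where the mass is concentrated.
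\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i=\Delta u_i^{m_i}-\nabla\cdot(u_i\nabla v_j),&x\in\R^3,\ t>0,\\
-\Delta v_j=u_j,&x\in\R^3,\ t>0,\\
u_i(x,0)=u_i^0(x),\quad \{i,j\}=\{1,2\},&x\in\R^3,
\end{cases}
\end{equation}
with $m_1,m_2>1$. It describes macrophages and tumor cells, each of which climbs the gradient of a chemical released by the other \cite{KPE}. The signals are $v_j=\K*u_j$, where $\K(x)=1/(4\pi|x|)$.

For one species in $\R^d$, the Keller--Segel equation with diffusion $\Delta u^m$ has a critical mass when $m=2-2/d$ \cite{BCL}. For larger $m$, solutions are global and bounded \cite{Sug}, and stationary states are radial \cite{CHVY} and unique \cite{KY}. Convergence to them was proved in the plane by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, and for radial data in higher dimensions by Kim and Yao \cite{KY}. The difficulty for $d\ge3$ is that the kernel decays, so the free energy does not stop mass from escaping to infinity; see the survey \cite{CCY}. Shu \cite{Shu} overcame this for a class of kernels on the line by a moment estimate.

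For \eqref{sys}, define the pressures and velocities
\[
P_i=\frac{m_i}{m_i-1}u_i^{m_i-1},\qquad W_i=\nabla v_j-\nabla P_i .
\]
The free energy and its dissipation are
\[
\F[\bu]=\sum_{i=1}^2\frac1{m_i-1}\int u_i^{m_i}\,dx-\int u_1v_2\,dx,\qquad \D=\sum_{i=1}^2\int u_i|W_i|^2dx .
\]
Put $b=(m_1+m_2-m_1m_2)/2$, $p=3b/m_2$ and $q=3b/m_1$. The stationary equations are invariant under
\begin{equation}\label{scal}
(U_1,U_2)\mapsto\big(\lambda^{m_2}U_1(\lambda^bx),\ \lambda^{m_1}U_2(\lambda^bx)\big),\qquad\lambda>0,
\end{equation}
which multiplies the masses by $\lambda^{m_2(1-p)}$ and $\lambda^{m_1(1-q)}$. Carrillo and Lin \cite{CL1} proved that solutions are global if $p<1$ or $q<1$, and may blow up if $p,q>1$. In \cite{CL2} they derived threshold conditions on the data on and below the critical curves. Further results on blow-up and boundedness for related systems are in \cite{Bian,Ul,ZL}. These works do not determine the large time behavior of the global solutions of \eqref{sys}.

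The purpose of this paper is to study that question in the \emph{strongly subcritical} range $p<1$, $q<1$. There \eqref{scal} produces stationary clusters of arbitrarily small mass, so a solution could conceivably break into infinitely many of them. We treat two cases, and by symmetry their mirror images:
\begin{itemize}
\item[(A)] $m_1>3/2$ and $m_2>3/2$;
\item[(B)] $m_2<6/5$ and $p<1$.
\end{itemize}
Since $p<1$ is equivalent to $(m_2-1)(3m_1-1)>1$, case (B) forces $m_1>2$. In both cases $p,q<1$.

\medskip
\noindent\textbf{Main results.} We use the following notion of solution.

\begin{definition}\label{def}
Let $0\le u_i^0\in L^1(\R^3;(1+|x|^2)dx)\cap L^\infty(\R^3)$ have masses $M_i>0$. A pair $\bu=(u_1,u_2)$ of non-negative functions is a \emph{free energy solution} if
\begin{enumerate}
\item[i)] $u_i\in C([0,\infty);L^1(\R^3))\cap L^\infty(\R^3\times(0,\infty))$ and $u_i^{m_i}\in L^2(0,T;H^1(\R^3))$ for all $T>0$;
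\item[ii)] \eqref{sys} holds in the sense of distributions;
\item[iii)] $\F[\bu(t)]+\int_0^t\D\,ds\le\F[\bu^0]$ for all $t>0$.
\end{enumerate}
A \emph{stationary state} is a pair $\bU$ of non-negative, continuous, bounded and integrable functions with $\nabla U_i^{m_i}=U_i\nabla V_j$, where $V_j=\K*U_j$.
\end{definition}

For subcritical exponents and data with $\nabla(u_i^0)^{m_i}\in L^2$, such global bounded solutions are constructed in \cite{CL1}; see also \cite[Section 1]{CL2}.

\begin{theorem}\label{thA}
Assume (A). For all $M_1,M_2>0$ there is a stationary state $\bU$ with these masses. It is unique up to translations, radial and compactly supported. For every free energy solution with these masses there is a function $X:[0,\infty)\to\R^3$ such that
\[
\|u_i(t)-U_i(\cdot-X(t))\|_1+\|u_i(t)-U_i(\cdot-X(t))\|_\infty\to0\quad\text{as }t\to\infty,\quad i=1,2.
\]
\end{theorem}

In case (B) the second species can evaporate. Let $B_\mu(t)$ be the Barenblatt solution of $\partial_tB=\Delta B^{m_2}$ with mass $\mu$, and let $B_0=0$.

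\begin{theorem}\label{thB}
Assume (B). For every free energy solution there is $M_\infty\in[0,M_2]$ such that the following holds as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $M_\infty=M_2$, then $\|\bu(t)\|_\infty\to0$ and $\|u_2(t)-B_{M_2}(t)\|_1\to0$. This cannot happen if $\F[\bu^0]<0$.
\item[(ii)] If $M_\infty<M_2$, there is a stationary state $\bU$ with masses $(M_1,M_2-M_\infty)$, radial and unique up to translations, and a function $X$ such that $\|\bu(t)-\bU(\cdot-X(t))\|_\infty\to0$ and
\[
\|u_1(t)-U_1(\cdot-X(t))\|_1+\|u_2(t)-U_2(\cdot-X(t))-B_{M_\infty}(t)\|_1\to0 .
\]
\end{enumerate}
Moreover, with a constant $C_*=C_*(m_1,m_2)$,
\begin{equation}\label{sat}
M_2-M_\infty\le C_*M_1^{\sigma},\qquad\sigma=\frac{m_1(1-q)}{m_2(1-p)} .
\end{equation}
\end{theorem}

\begin{remark}
In case (B), data of negative energy exist for all masses. Let $a=1/(m_2-1)$. Spread the first species over a ball of radius $L$, give the second the density $\epsilon L^{-a}$ there, and spread the rest of it very widely. The energy is at most $CL^{-3(m_1-1)}+(C\epsilon^{m_2}-c\epsilon)L^{2-a}$ plus an arbitrarily small term. This is negative for small $\epsilon$ and large $L$, because $p<1$ means $a-2<3(m_1-1)$. If also $M_2>C_*M_1^\sigma$, then aggregation and evaporation both take place.
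\end{remark}

\begin{remark}
The theorems do not exhaust the strongly subcritical range. We have no result when the smaller exponent lies in $[6/5,3/2]$, or in dimensions $d\ge4$. We expect that alternative (i) of Theorem \ref{thB} never occurs, but we do not prove this.
\end{remark}

The main point is to rule out the escape of mass. Attraction at distance $L$ needs a time $L^3$ to act, and it contributes only $-1/L$ to the derivative of the second moment. This term is hidden by the internal stresses of the clusters. It is also hidden by the pressure of patches containing one species only, which have no self-attraction to limit their size.

We replace the second moment by a functional that feels the pressure only where mass is sparse. At such points the superlevel sets of the density have short chords in most directions. Short chords can be moved rigidly, at a cost controlled by the dissipation. The motion of chords is an infinitesimal form of the continuous Steiner symmetrization used in \cite{CHVY}. The functional is built from a sup-convolution \cite{LL} and plays the role of the rising sun lemma.

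The paper is organized as follows. Section \ref{s2} describes the stationary states, and Section \ref{s3} treats the evaporation in case (B). Section \ref{s4} shows that tightness along one sequence of times implies convergence. Section \ref{s5} introduces the modified second moment. Section \ref{s6} proves tightness and the two theorems.

\section{Stationary states}\label{s2}

We write $M=M_1+M_2$. Constants $C,c>0$ may depend on the exponents and on the solution. We often use
\begin{equation}\label{field}
\|\nabla\K*f\|_\infty\le C\|f\|_\infty^{2/3}\|f\|_1^{1/3}.
\end{equation}

Fix a unit vector $\omega$, and let $f\ge0$ be continuous and vanish at infinity. A \emph{chord} of $f$ at level $k>0$ is a connected component $I$ of the intersection of $\{f>k\}$ with a line parallel to $\omega$. We denote by $c_I$ the $\omega$-coordinate of its midpoint. By the layer cake formula and Fubini's theorem,
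\[
\int f\varphi\,dx=\sum_I\int_I\varphi ,
\]
where $\sum_I$ stands for summation over the chords followed by integration over lines and levels.

\begin{lemma}\label{sign}
Let $I,J$ be bounded segments on distinct lines parallel to $\omega$. Then $\int_I\int_J\partial_\omega\K(x-y)$ has the sign of $c_J-c_I$. The same holds if a segment is replaced by a point mass.
\end{lemma}

\begin{proof}
Let $\varphi$ be even with $\varphi'<0$ on $(0,\infty)$. Then $\varphi*1_{[-l,l]}$ has the same properties, since its derivative at $s$ is $\varphi(s+l)-\varphi(s-l)$. Apply this at most twice to the restriction of $\K$ to a line that misses the origin.
\end{proof}

\begin{lemma}\label{sym}
Let $\bU\ne0$ be a stationary state. Then both components are nontrivial, and they are radial and non-increasing about a common point. Their pressures are $P_i=(V_j-\lambda_i)_+$ with constants $\lambda_i\ge0$. If $m_i>4/3$, then $U_i$ has compact support.
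\end{lemma}

\begin{proof}
If $U_j=0$, then $U_i$ is constant, hence zero. The functions $U_i^{m_i}$ are Lipschitz, so $U_i$ vanishes at infinity. On a chord $I$ of $U_i$ we have $\nabla P_i=\nabla V_j$, and $P_i$ takes the same value at both ends. Hence $\int_I\partial_\omega V_j=0$. Multiplying by $\tanh c_I$ and summing over the chords $I$ of $U_1$ and $J$ of $U_2$ gives
\[
\sum_I\sum_J(\tanh c_I-\tanh c_J)\int_I\int_J\partial_\omega\K(x-y)=0 .
\]
By Lemma \ref{sign}, almost all chords of both functions have the same midpoint coordinate. So $\bU$ is symmetric about a plane orthogonal to $\omega$ and non-increasing away from it.

The three coordinate directions give a point about which $\bU$ is even. If some symmetry plane missed this point, there would be two parallel symmetry planes, and $\bU$ would be periodic. Hence $\bU$ is radial.

The set $\{U_i>0\}$ is a ball or $\R^3$, and $V_j$ is radially decreasing. This gives the formula for $P_i$. If $U_i>0$ everywhere, then $\lambda_i=0$ and $U_i\ge c|x|^{-1/(m_i-1)}$ at infinity. This is not integrable when $m_i>4/3$.
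\end{proof}

\begin{lemma}\label{uniq}
Let $p,q<1$. Up to translations there is at most one stationary state with given positive masses. In case (B), every stationary state satisfies $\|U_2\|_1\le C_*\|U_1\|_1^\sigma$.
\end{lemma}

\begin{proof}
Center the state and put $y_i=V_j-\lambda_i$. Then $U_i=f_i(y_i)$ with $f_i(y)=(\frac{m_i-1}{m_i}y_+)^{1/(m_i-1)}$, and
\begin{equation}\label{ode}
y_i(\rho)=y_i(0)-\int_0^\rho s^{-2}\int_0^s\tau^2f_j(y_j(\tau))\,d\tau\,ds .
\end{equation}
The values $y_i(0)>0$ determine the solution. Indeed, $f_i$ is locally Lipschitz away from $0$, and $y_i$ crosses $0$ with negative slope. By the monotonicity of $f_i$, on a short interval around the crossing we have $\int|f_i(y_i)-f_i(\tilde y_i)|\le C\sup|y_i-\tilde y_i|$, so the usual contraction argument applies.

Suppose that $y_1(0)=\tilde y_1(0)$ and $y_2(0)>\tilde y_2(0)$. As long as $y_2>\tilde y_2$, \eqref{ode} gives $y_1\le\tilde y_1$, and then $y_2-\tilde y_2\ge y_2(0)-\tilde y_2(0)$. These inequalities therefore hold for all $\rho$, so
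\begin{equation}\label{ord}
\|U_1\|_1\le\|\tilde U_1\|_1,\qquad\|U_2\|_1>\|\tilde U_2\|_1 .
\end{equation}

Now take two states with the same masses, and rescale one by \eqref{scal} so that the values $y_1(0)$ agree. Both masses are strictly increasing in $\lambda$. Thus \eqref{ord} is impossible, and so is the same statement with the two states exchanged. Hence the values $y_2(0)$ agree too, the states coincide, and $\lambda=1$.

In case (B) we may assume $\|U_1\|_1=1$ by \eqref{scal}. Let $a=1/(m_2-1)>3$ and $A=\|V_1\|_\infty\le C\|U_1\|_\infty^{1/3}$. By Newton's theorem, $U_2\le C\min\{A,|x|^{-1}\}^a$. Hence $\|U_2\|_1\le CA^{a-3}$ and
\[
\|U_1\|_\infty^{m_1-1}\le CV_2(0)\le CA^{a-2}\le C\|U_1\|_\infty^{(a-2)/3}.
\]
Since $a-2<3(m_1-1)$, this bounds $A$, and hence $\|U_2\|_1$, in terms of $m_1$ and $m_2$.
\end{proof}

Let $\bu$ be a free energy solution. Its masses are conserved, its second moments are locally bounded in time, and $\nabla v_j$ is bounded. The free energy is bounded below, so
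\begin{equation}\label{diss}
\int_0^\infty\D\,dt<\infty .
\end{equation}
Bounded weak solutions of the porous medium equation with a bounded drift satisfy interior H\"older estimates that depend only on these bounds \cite{KZ,HZ}. Thus $\bu$ is uniformly continuous on $\R^3\times[\tau,\infty)$ for every $\tau>0$.

\begin{lemma}\label{lim}
Let $t_n\to\infty$ and $X_n\in\R^3$. A subsequence of $\bu(X_n+\cdot,t_n+\cdot)$ converges locally uniformly on $\R^3\times\R$ to a stationary state, possibly zero.
\end{lemma}

\begin{proof}
Use the Arzel\`a--Ascoli theorem. The fields $\nabla v_j$ also converge locally uniformly, because mass at distance greater than $R$ contributes $O(R^{-2})$. By \eqref{diss}, the fluxes $u_iW_i$ tend to zero in $L^2_{loc}$. So the limit has zero flux and does not depend on time.
\end{proof}

\section{Evaporation of the second species}\label{s3}

In this section we assume (B), and write $u=u_2$, $m=m_2$ and $\kappa=m-1/3$. Let $\Phi(0)=0$, $\Phi'(s)=\min\{1,(2-s)_+\}$ and $\Phi_k(s)=k\Phi(s/k)$. Then $\Phi_k$ is non-decreasing in $k$ and $\Phi_k\le3k/2$. The chain rule for weak solutions \cite{AL} gives
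\begin{equation}\label{ren}
\partial_t\Phi_k(u)=\Delta\Psi_k(u)-\nabla\cdot(\Phi_k(u)\nabla v_1)+\nu_k-e_k ,
\end{equation}
where $\Psi_k(s)=\int_0^sm\tau^{m-1}\Phi_k'(\tau)\,d\tau$ and
\[
\nu_k=\frac mku^{m-1}|\nabla u|^2\mathbf 1_{\{k<u<2k\}},\qquad 0\le e_k=(\Phi_k(u)-u\Phi_k'(u))u_1\le2ku_1 .
\]
Set
\[
\mm(k,t)=\int\Phi_k(u(t))\,dx,\qquad\mu_k(t)=k\,|\{u(t)\ge k\}|\le M_2 .
\]
Roughly, $\mm(k,t)$ is the mass at densities below $k$, and $\mu_k$ is the mass at densities near $k$. Directly from the definitions,
\begin{equation}\label{mu}
\mu_k\le4\big(\mm(k)-\mm(k/2)\big),\qquad\mm(2k)-\mm(k)\le3\mu_k .
\end{equation}
Sobolev's inequality for $\min\{(u-k/2)_+,k/2\}$ gives $\int\nu_{k/2}\ge ck^\kappa\mu_k^{1/3}$. Hence
\begin{equation}\label{flux}
\partial_t\mm(k/2,t)\ge ck^\kappa\mu_k^{1/3}-Ck,\qquad\int_I\mu_k^{1/3}dt\le Ck^{-\kappa}(1+k|I|)
\end{equation}
for every time interval $I$. Put $\tau_k=k^{-3m/4}$ and $\varepsilon_k=k\tau_k$. Fix $\gamma\in(1,\frac4{3m})$, and note that $\gamma\kappa<1$.

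\begin{lemma}\label{desc}
There is $C_0$ such that, for $0<k'\le k\le1$ and $t'\ge t\ge0$,
\begin{equation}\label{down}
\mm(k',t')\ge\mm(k,t)-C\varepsilon_k\qquad\text{if }k'=k\text{ or }t'-t\ge C_0\tau_{k'} .
\end{equation}
Moreover, there is $M_\infty\in[0,M_2]$ such that
\begin{equation}\label{rad}
\mm(k,t)\to M_\infty\qquad\text{as }t\to\infty,\ k\to0,\ k\ge t^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flux}, the interval $[t,t+\tau_k]$ contains a time at which $\mu_k\le C(k^{-\kappa}/\tau_k)^3=C\varepsilon_k$. On this interval, $\mm(k)$ and $\mm(2k)$ decrease by at most $C\varepsilon_k$. With \eqref{mu} we get
\[
\mm(k,t+\tau_k)\ge\mm(2k,t)-C\varepsilon_k .
\]
Iterate with $k_n=2^{-n}k$, $t_0=t$ and $t_n=t_{n-1}+\tau_{k_n}$. The losses are summable, so $\mm(k_n,t')\ge\mm(k,t)-C\varepsilon_k$ for $t'\in[t_n,t_{n+1}]$. For such $t'$ we have $t'-t\le C_0\tau_{k_n}$. In both cases of \eqref{down} it follows that $k'\ge k_n$, which proves \eqref{down}.

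Let $M_\infty=\liminf_{t\to\infty}\mm(t^{-\gamma},t)$. Since $\tau_{t^{-\gamma}}=o(t)$, \eqref{down} gives $\mm(k,t)\le M_\infty+C\varepsilon_k$ for all $t$ and all $k\le1$. The monotonicity in $k$ yields \eqref{rad}.
\end{proof}

Mass released from a cluster can make $\mu_k$ large for a while. The next lemma shows that this cannot happen often.

\begin{lemma}\label{burst}
For all $T>0$ and $0<k\le\|u\|_\infty$,
\[
\int_0^T\mu_k\,dt\le C\big(k^{-\kappa}+Tk^{2-3m/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume $k\le1$. Let $E$ be the closed set of times at which $\mm(k)-\mm(k/2)\ge A\varepsilon_k$, where $A$ is a large constant. Cover $E$ by non-overlapping intervals $I_n$ of length $C_0\tau_{k/2}$ whose left endpoints lie in $E$.

By \eqref{down}, the increment $\Delta_n$ of $\mm(k/2)$ over $I_n$ is at least $(A-C)\varepsilon_k$. Between consecutive intervals, $\mm(k/2)$ loses at most $C\varepsilon_k\le\Delta_n/2$. Hence $\sum_n\Delta_n\le C$. By \eqref{flux},
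\[
\int_E\mu_k\,dt\le C\sum_n\int_{I_n}\mu_k^{1/3}dt\le Ck^{-\kappa}\sum_n(\Delta_n+\varepsilon_k)\le Ck^{-\kappa}.
\]
Outside $E$ we have $\mu_k\le C\varepsilon_k^{2/3}\mu_k^{1/3}$ by \eqref{mu}, and \eqref{flux} gives the remaining term.
\end{proof}

The profile of the evaporated mass is identified by the classical rescaling method; see \cite{Vaz}.

\begin{lemma}\label{bar}
We have $\int(B_{M_\infty}(t)-u(t))_+\,dx\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Assume $M_\infty>0$. Put $B=B_{M_\infty}$, $\beta=1/(3\kappa)$, $h(t)=t^{-\gamma}$ and $y=\Phi_{h(t)}(u)$. By \eqref{ren},
\begin{equation}\label{yeq}
\partial_ty=\Delta\Psi_h(u)-\nabla\cdot(y\nabla v_1)+\nu_h-\tilde e,\qquad\tilde e\ge0,\quad\int\tilde e\,dx\le C\Big(h+\frac{\mu_h}t\Big).
\end{equation}
Apply Lemma \ref{burst} on dyadic time intervals. Since $\gamma>1$ and $\gamma\kappa<1$, it shows that $\tilde e$ is integrable on $\R^3\times(1,\infty)$. So is $\nu_h$, because $\int y\le M_2$.

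We have $y^m+\Psi_h(u)\le C\min\{u,h\}^m$. Summing over dyadic levels and using \eqref{flux}, we get for $T\ge1$
\begin{equation}\label{pb}
\int_T^{2T}\!\!\int\min\{u,h\}^m\le C\sum_{k\le T^{-\gamma}}k^{m-1}\min\{T,k^{-\kappa}\}\le CT^{2\beta}.
\end{equation}
The levels $k\ge LT^{-3\beta}$ contribute at most $CL^{-2/3}T^{2\beta}$ to this sum.

Let $u^T(x,t)=T^{3\beta}u(T^\beta x,Tt)$. This function solves the porous medium equation with a drift whose $L^1$ norm on bounded sets is $O(T^{1-3\beta})$, and $3\beta>\gamma>1$. By the rescaled identity \eqref{ren}, for fixed $k'<k$ the functions $\Phi_k(u^T)-\Phi_{k'}(u^T)$ are locally bounded in $L^2_tH^1_x$. Their time derivatives are locally bounded in $L^1_tW^{-2,1}_x$. The Aubin--Lions--Simon lemma \cite{Sim} gives a subsequence with $u^T\to\bar u$ almost everywhere.

In these variables the truncation level is of order $T^{3\beta-\gamma}\to\infty$. By the tail bound following \eqref{pb}, the rescaled $y$ and $\Psi_h(u)$ converge to $\bar u$ and $\bar u^m$ in $L^1_{loc}$. The drift term in \eqref{yeq} is $O(T^{1-\gamma})$, and the source terms vanish for positive times. Thus $\bar u$ is a distributional solution of the porous medium equation on $\R^3\times(0,\infty)$, with mass at most $M_\infty$.

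Let $\chi_R$ be a standard cut-off at radius $R$. Testing \eqref{yeq} with $\chi_R$ and using \eqref{pb} gives
\[
\int\chi_R\,y(t)\ge\int\chi_R\,y(t_0)-CR^{-2}t^{2\beta}-o(1),
\]
where $o(1)\to0$ as $t_0\to\infty$, uniformly in $R$ and $t\ge t_0$. Hence $\int\chi_\rho\bar u(t)\ge M_\infty-C\rho^{-2}t^{2\beta}$ for all $\rho>0$. So $\bar u$ has initial trace $M_\infty\delta_0$. Non-negative distributional solutions are continuous \cite{DK}, and those of bounded mass are determined by their initial trace \cite{Pie,Vaz}. Therefore $\bar u=B$, and the whole family converges.

Finally, for a test function $\chi\ge0$ and fixed $k$, \eqref{ren} gives $\frac d{dt}\int\chi\Phi_k(u^T)\ge-C$ uniformly in $T$. So
\[
\liminf_{T\to\infty}\int\chi\Phi_k(u^T(1))\ge\int\chi\Phi_k(B(1)).
\]
The function $\Phi_k$ attains its maximum exactly on $[2k,\infty)$. Taking $\chi$ supported in $\{B(1)>2k\}$, we find that $(2k-u^T(1))_+\to0$ in measure on that set. As $k$ is arbitrary, $\int(B(1)-u^T(1))_+\to0$.
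\end{proof}

\section{Sufficient condition on convergence}\label{s4}

In case (A) let $\mathcal I=\{1,2\}$ and $M_2'=M_2$. In case (B) let $\mathcal I=\{1\}$ and $M_2'=M_2-M_\infty$.

\begin{lemma}\label{crit}
Suppose that $u_i(X_n+\cdot,t_n)$ is tight for $i\in\mathcal I$, for some $t_n\to\infty$ and $X_n\in\R^3$. Then there is a stationary state $\bU$ with masses $(M_1,M_2')$, and
\[
\operatorname{dist}(t):=\inf_{X}\|\bu(t)-\bU(\cdot-X)\|_\infty\to0\quad\text{as }t\to\infty.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: convergence along $t_n$.} Let $\bU$ be a limit given by Lemma \ref{lim}. By tightness, $\|U_i\|_1=M_i$ for $i\in\mathcal I$. A limit taken around points at diverging distance from $X_n$ has zero first component, so it is zero by Lemma \ref{sym}. Hence the convergence is uniform on $\R^3$.

In case (B), for each $k>0$ it follows that
\[
M_2-\mm(k,t_n)\to\int(U_2-\Phi_k(U_2)).
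\]
Letting $k\to0$ and using \eqref{rad}, we get $\|U_2\|_1=M_2'$. By Lemma \ref{uniq}, $\bU$ is determined up to translations, and we center it at $0$. Thus $\operatorname{dist}(t_n)\to0$ along every sequence with the tightness property.

\emph{Step 2: little mass lies just outside the aggregate.} Choose $R$ such that $U_i=0$ for $|x|\ge R$ and $i\in\mathcal I$. We claim that, if $\|\bu(t)-\bU(\cdot-X)\|_\infty$ is small enough, then
\begin{equation}\label{moat}
\int_{2R\le|x-X|\le3R}u_i\,dx\le C\D(t),\qquad i\in\mathcal I .
\end{equation}
Let $\rho=|x-X|$. For $R\le\rho\le3R$, the density $u_i$ is small, and $\partial_\rho v_j\le-c$ by \eqref{field}. On almost every ray from $X$, set
\[
Y(\rho)=\int_\rho^{3R}u_i,\qquad D=\int_R^{3R}u_i|W_i|^2 .
\]
Integrating $cu_i\le u_i|W_i|-\partial_\rho u_i^{m_i}$ and using Young's inequality gives $Y\le C(|Y'|^{m_i}+D)$. If $Y(2R)>2CD$, then $-Y'\ge cY^{1/m_i}$ on $[R,2R]$. This forces $Y(R)\ge c$, which contradicts the smallness of $u_i$. So $Y(2R)\le2CD$, and integration over the rays gives \eqref{moat}.

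\emph{Step 3: convergence for all times.} Suppose the conclusion fails. For a small fixed $\epsilon>0$, let $t_n'$ be the first time after $t_n$ with $\operatorname{dist}(t_n')=\epsilon$.

By Lemma \ref{lim}, $\sup_{|s|\le1}\|\bu(t+s)-\bu(t)\|_\infty\to0$. Hence nearly optimal centers at consecutive times $t_n+l\le t_n'$, $l\in\mathbb N$, are close to each other. Linear interpolation gives a curve $X(t)$ on $[t_n,t_n']$ with $|\dot X|\le1$, along which \eqref{moat} applies.

Let $\chi$ be a cut-off equal to $1$ for $|x|\le2R$ and to $0$ for $|x|\ge3R$. By \eqref{moat} and the Cauchy--Schwarz inequality,
\[
\Big|\frac d{dt}\int\chi(x-X(t))u_i\,dx\Big|\le C\int_{2R\le|x-X|\le3R}u_i(|W_i|+1)\,dx\le C\D .
\]
The integral tends to $M_i$ at the times $t_n$. By \eqref{diss}, it also does so at the times $t_n'$. So $t_n'$ has the tightness property, and Step 1 gives $\operatorname{dist}(t_n')\to0$. This is a contradiction.
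\end{proof}

\section{A modified second moment}\label{s5}

Fix $r\ge1$ and $R\in(0,\infty]$, and put $\psi(x)=\min\{|x|^2,R|x|\}$. Let $w\ge0$ have mass at most $M$ and finite second moment. With $d\omega$ the uniform probability measure on the sphere, define
\begin{gather*}
N_\omega(\lambda)=\int(x\cdot\omega-\lambda)_+\,w\,dx,\\
\LL[w]=\int_{\mathbb S^2}\int_0^R\max_{\lambda\in\R}\Big\{N_\omega(\lambda)-\frac{(\lambda-s)^2}{2r}\Big\}\,ds\,d\omega .
\end{gather*}
For $r=0$ and $R=\infty$ this would be a multiple of the second moment. Let $\lambda_\omega(s)$ be the smallest maximizer, and set
\begin{gather*}
g_\omega^+(y)=|\{s\in(0,R):\lambda_\omega(s)<y\}|,\qquad g_\omega(y)=g^+_\omega(y)-g^+_{-\omega}(-y),\\
\phi(x)=\int_{\mathbb S^2}\int_0^R(x\cdot\omega-\lambda_\omega(s))_+\,ds\,d\omega .
\end{gather*}
We call a point $x$ \emph{sparse} if $\int_{|y-x|<l}w\,dy\le4l/r$ for all $l>0$.

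\begin{lemma}\label{flat}
The following hold, with constants depending only on $M$.
\begin{enumerate}
\item[(i)] $c\int\psi w\le\LL[w]\le C\int(\psi+r^2)w$ and $0\le\phi\le C(\psi+r^2)$.
\item[(ii)] $0\le g_\omega'\le2$ and $|g_\omega(y)|\le\min\{|y|,R\}+Mr$. For $|y|\le R$ we have $|g_\omega(y)-y|\le Mr$. If $x$ is not sparse, then $g_\omega'(x\cdot\omega)=0$.
\item[(iii)] Let $w\in C([0,T];L^1)$ solve $\partial_tw+\nabla\cdot\mathcal J=f$, where $(1+|x|)\mathcal J$ and $(1+|x|^2)f$ are integrable in space and time. Then $\LL[w(t)]$ is absolutely continuous, and for almost every $t$
\[
\frac d{dt}\LL[w]=\frac12\int_{\mathbb S^2}\int g_\omega(x\cdot\omega)\,\omega\cdot\mathcal J\,dx\,d\omega+\int\phi f\,dx .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $N_\omega$ is convex and $C^1$, with $-M\le N_\omega'\le0$. A maximizer satisfies $\lambda=s+rN_\omega'(\lambda)$, so it lies in $[s-Mr,s]$. The maximum is therefore between $N_\omega(s)$ and $N_\omega(s-Mr)$. This gives (i) and the bounds on the values of $g_\omega$.

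Comparing the maxima at $s<s'$ shows that $\lambda_\omega$ is non-decreasing. Since $N_\omega'$ is non-decreasing too, $\lambda_\omega(s')-\lambda_\omega(s)\ge s'-s$. Hence $g^+_\omega$ is $1$-Lipschitz. It is locally constant outside the closure of the range of $\lambda_\omega$.

At a maximizer $\lambda$, comparison with $\lambda\pm2l$ gives
\[
l\int_{|y\cdot\omega-\lambda|\le l}w\,dy\le N_\omega(\lambda+2l)+N_\omega(\lambda-2l)-2N_\omega(\lambda)\le\frac{4l^2}r .
\]
So every point of the plane $x\cdot\omega=\lambda$ is sparse. The set of sparse points is closed, and (ii) follows.

For (iii), let $t$ be a Lebesgue point of $(\mathcal J,f)$ in the weighted $L^1$ spaces. Then, for all $\omega$ and $\lambda$,
\[
\partial_tN_\omega(\lambda,t)=\int_{x\cdot\omega>\lambda}\omega\cdot\mathcal J\,dx+\int(x\cdot\omega-\lambda)_+f\,dx .
\]
For fixed $(\omega,s)$, the maximum is absolutely continuous in time, because the maximizers stay in a bounded interval. It lies above the function obtained by freezing $\lambda=\lambda_\omega(s,t)$, and touches it at time $t$. So the two derivatives agree for almost every $t$. Integrate in $s$ and $\omega$, and pair $\omega$ with $-\omega$.
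\end{proof}

\section{Confinement}\label{s6}

Let $T$ be large, $1\le r\le T^{1/3}$ and $R\in(0,\infty]$. In case (B), take $\eta\in(0,1]$ and put
\[
h=\eta/T,\qquad z=z_h:=u_2-\Phi_h(u_2).
\]
This removes the evaporated mass. In case (A), put $z=u_2$ and $\eta=h=0$. In both cases let $w=u_1+z$, $C_1=8(M+1)$ and
\[
\TT_r(t)=\iint_{|x|,|y|\le R,\ |x-y|\ge C_1r}\frac{u_1(x,t)z(y,t)}{|x-y|}\,dx\,dy .
\]

\begin{lemma}\label{main}
There are $\delta\in(0,1)$ and $C$, independent of $T,r,R,\eta$, such that for $0\le t_1\le T$
\begin{multline*}
\sup_{t_1\le t\le T}\int\psi w(t)+\int_{t_1}^T\TT_r\,dt\\
\le C\Big\{\int\psi w(t_1)+r^2+\Big(rT\int_{t_1}^\infty\D\Big)^{1/2}+Tr^{-1-\delta}+\eta^{4/3}T^{2/3}+\mathcal B\Big\}.
\end{multline*}
In case (A), $\mathcal B=0$. In case (B), $\mathcal B\le Ch^{-2/3}$. If moreover $t_1=\theta T$ with $\theta,\eta>0$ fixed, then $\mathcal B=o(T^{2/3})$ as $T\to\infty$, uniformly in $r$ and $R$.
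\end{lemma}

\begin{proof}
\emph{Step 1: the equation for $w$.} In case (A), $\partial_tw+\nabla\cdot(u_1W_1+u_2W_2)=0$. In case (B), \eqref{ren} gives
\[
\partial_tw+\nabla\cdot\big(u_1W_1+zW_2-\nabla\Pi\big)=e_h-\nu_h ,
\]
where $\nabla\Pi=(\Phi_h(u_2)-u_2\Phi_h'(u_2))\nabla P_2$ and $0\le\Pi\le2hP_2\mathbf 1_{\{u_2>h\}}$.

The integrability required in Lemma \ref{flat}(iii) follows from \eqref{diss} and the finite second moments. For $\nu_h$, test \eqref{ren} with truncations of $|x|^2$. Write $\LL=\LL[w(t)]$. By Lemma \ref{flat},
\begin{equation}\label{src}
\int\phi(e_h-\nu_h)\le Ch(\LL+r^2),\qquad-\int g_\omega(x\cdot\omega)\,\partial_\omega\Pi=\int g_\omega'(x\cdot\omega)\,\Pi .
\end{equation}

\emph{Step 2: decomposition into chords.} Fix $t$ and $\omega$, and write $g=g_\omega(x\cdot\omega)$. Decompose $u_1$ and $z$ into chords of $u_1$ and $u_2$. In case (B), the chords of $u_2$ at level $k$ carry the weight $1-\Phi_h'(k)\in[0,1]$, which vanishes for $k<h$.

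We call a chord $I$ of $u_i$ at level $k$ \emph{short} if
\[
\begin{cases}
|I|\le r^{1/2},&\text{when }m_i>3/2,\\
|I|\le r^{1/2}k^{-1/10}\ \text{ and }\ k\ge r^{-5/2},&\text{when }m_i<6/5 .
\end{cases}
\]
Short chords have length at most $r$. On almost every chord, $P_i$ is absolutely continuous, and it takes the same value at both ends. On a short chord, therefore,
\[
\int_Ig\,\omega\cdot W_i=\int_I\big(g-g_\omega(c_I)\big)\,\omega\cdot W_i+g_\omega(c_I)\int_I\partial_\omega v_j ,
\]
and $|g-g_\omega(c_I)|\le|I|$. On any other chord, integration by parts gives
\[
\int_Ig\,\omega\cdot W_i\le\int_Ig'P_i+\int_Ig\,\partial_\omega v_j .
\]
Define $G=g_\omega(c_I)$ on short chords and $G=g$ on the others. Then $|G-g|\le r$.

\emph{Step 3: the attraction.} In case (B), split $v_2=\K*z+\K*\Phi_h(u_2)$. By \eqref{field} and Lemma \ref{flat}, the second part contributes at most $Ch^{2/3}(\LL^{1/2}+r)$. In both cases, the remaining terms that contain $\partial_\omega v_j$ add up to
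\[
\sum_I\sum_J\int_I\int_J\big(G(x)-G(y)\big)\,\partial_\omega\K(x-y),
\]
where $I$ runs over the chords of $u_1$ and $J$ over the weighted chords of $u_2$.

Regard each chord that is not short as a union of points. Since $g_\omega$ is non-decreasing, Lemma \ref{sign} shows that every pair of short chords or points gives a non-positive contribution. If the midpoint coordinates of a pair differ by at least $r$, the integrand itself is non-positive. This includes all $x,y$ with $|x|,|y|\le R$ and $|(x-y)\cdot\omega|\ge C_1r/2$. For such points, Lemma \ref{flat}(ii) gives $|G(x)-G(y)|\ge\frac12|(x-y)\cdot\omega|$, so the integrand is at most
\[
-\frac{((x-y)\cdot\omega)^2}{8\pi|x-y|^3}.
\]
Half of all directions satisfy $|(x-y)\cdot\omega|\ge|x-y|/2$. The average of the double sum over $\omega$ is therefore at most $-c\TT_r$.

\emph{Step 4: counting the long chords.} The terms $g'P_i$ involve only sparse points $x$. Let $k<u_i(x)$, with $k\ge r^{-5/2}$ when $m_i<6/5$. Since $r^{-5/2}\ge4h$ for large $T$, we have $w\ge k/2$ on $\{u_i>k\}$. Sparseness gives
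\[
|\{y:|y-x|<\ell/2,\ u_i(y)>k\}|\le\frac{C\ell}{kr}\qquad\text{for all }\ell>0 .
\]
If the chord through $x$ is longer than $\ell$, it contains one of the segments $[x,x\pm\ell\omega/2]$. In polar coordinates, the set of such directions therefore has measure at most
\begin{equation}\label{count}
\frac C{kr\ell^2}.
\end{equation}

\emph{Step 5: a species with $m_i>3/2$.} The short chords contribute at most $Cr^{1/2}\int u_i|W_i|\le C(r\D)^{1/2}$. Let $m_0=\min\{m_i,7/4\}$, so that $P_i\le Cu_i^{m_0-1}$. By \eqref{count}, the other chords contribute at most
\[
C\int P_i\int_0^{u_i}\min\Big\{1,\frac1{kr^2}\Big\}dk\,dx\le Cr^{-2(m_0-1)}\int P_i\,u_i^{2-m_0}dx\le Cr^{-2(m_0-1)} .
\]
Here $2(m_0-1)>1$.

\emph{Step 6: the second species in case (B).} Let $m=m_2$. All sums below are over dyadic levels $k\le\|u_2\|_\infty$. The short chords contribute at most
\[
Cr^{1/2}\int_{u_2>r^{-5/2}}u_2^{9/10}|W_2|\,dx\le C(r\D)^{1/2}\Big(\sum_{2k>r^{-5/2}}k^{-1/5}\mu_k\Big)^{1/2}.
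\]
We have $\kappa<13/15$ and $2-3m/2>1/5$. By Lemma \ref{burst}, the time integral of the last sum is at most $C(r^{8/3}+T)\le CT$. So the time integral of this contribution is at most $C(rT\int_{t_1}^\infty\D)^{1/2}$.

By \eqref{count} and $h\le r^{-5/2}$, the other chords and the term with $\Pi$ in \eqref{src} contribute at most
\[
C\int_{u_2>h}P_2\min\{u_2,r^{-2}u_2^{1/5}\}\,dx\le C\sum_{2k>h}k^{m-1}\mu_k\min\{1,r^{-2}k^{-4/5}\}.
\]
Integrate in time over $[t_1,T]$ and let $L\ge1$. For $k>Lh$ use Lemma \ref{burst}. Its first term gives $C(Lh)^{-2/3}$. Its second term gives
\[
CT\sum_kk^{1-m/2}\min\{1,r^{-2}k^{-4/5}\}\le CTr^{-\frac54(2-m)},
\]
and $\frac54(2-m)>1$ because $m<6/5$.

For $k\le Lh$, use \eqref{flux} together with $\mu_k\le\bar\mu^{2/3}\mu_k^{1/3}$. Here $\bar\mu$ is the supremum of $\mu_k(t)$ over $h/2<k\le Lh$ and $t_1\le t\le T$. These levels give $CL\bar\mu^{2/3}h^{-2/3}$. We define
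\[
\mathcal B=h^{-2/3}\inf_{L\ge1}\big(L\bar\mu^{2/3}+L^{-2/3}\big)\le Ch^{-2/3}.
\]
If $t_1=\theta T$, then $\bar\mu\to0$ for each fixed $L$, by \eqref{mu} and \eqref{rad}. So $\mathcal B=o(T^{2/3})$.

\emph{Step 7: conclusion.} Let $\mathcal E(t)$ be the sum of the contributions in Steps 5 and 6. By Young's inequality and $h=\eta/T$,
\[
\frac d{dt}\LL+c\TT_r\le\mathcal E+\frac CT(\LL+r^2)+C\eta^{4/3}T^{-1/3}.
\]
Gronwall's lemma and Lemma \ref{flat}(i) finish the proof.
\end{proof}

\begin{lemma}\label{tight}
Assume (A), or assume (B) with $M_\infty<M_2$. Then the hypothesis of Lemma \ref{crit} holds.
\end{lemma}

\begin{proof}
We apply Lemma \ref{main} twice. First take $t_1=0$, $R=\infty$ and $r=T^{1/3}$. This gives
\begin{equation}\label{apr}
\sup_{t\le T}\int|x|^2w(t)\,dx\le C_\eta T^{2/3}.
\end{equation}

Next fix $\theta\in(0,1/2]$ and $K\ge1$, and take $t_1=\theta T$ and $R=KT^{1/3}$. In case (B), take $\eta=\theta$. Below, $o(1)$ refers to $T\to\infty$ with $\theta$ and $K$ fixed, and $C$ does not depend on $\theta$ or $K$. We claim that
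\begin{equation}\label{init}
\int\psi w(\theta T)\le(C\theta^{2/3}+o(1))T^{2/3},\qquad\sup_{\theta T\le t\le T}\int_{|x|>R}w(t)\le CK^{-2}+o(1).
\end{equation}
In case (A) this follows from \eqref{apr} with the horizons $\theta T$ and $T$. In case (B), \eqref{apr} with $\eta=1$ and these horizons gives the two bounds with $z_{h'}$ in place of $z_h$, where $h'=1/(\theta T)$ and $h'=1/T$ respectively. On $[\theta T,T]$, the difference $z_h-z_{h'}\ge0$ has mass $o(1)$ by \eqref{rad}. Its second moment is at most $C_\theta T^{2/3}$ by \eqref{apr}. Since $\psi\le R|x|$, the Cauchy--Schwarz inequality gives \eqref{init}.

By Lemma \ref{main}, \eqref{init} and \eqref{diss}, uniformly for $1\le r\le T^{1/3}$,
\begin{equation}\label{ten}
\frac1T\int_{\theta T}^T\TT_r\,dt\le(C\theta^{2/3}+o(1))T^{-1/3}+C\frac{r^2}T+Cr^{-1-\delta}.
\end{equation}
Let
\[
Q(\rho,t)=\iint_{|x-y|\ge\rho}u_1(x,t)z(y,t)\,dx\,dy,\qquad\rho\ge C_1,
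\]
and let $r_*=T^{1/(3+\delta)}$. We split the pairs $(x,y)$ into three groups.
\begin{itemize}
\item Pairs with a point outside $\{|x|\le R\}$ are controlled by \eqref{init}.
\item The other pairs with $|x-y|\ge C_1r_*$ have mass at most $2R\TT_{r_*}$.
\item The remaining pairs with $C_1r\le|x-y|<2C_1r$ have mass at most $2C_1r\TT_r$. We sum this over $r=2^l\rho/C_1\le r_*$, $l\ge0$.
\end{itemize}
Since $Rr_*^{-1-\delta}\to0$ and $r_*T^{-1/3}\to0$, \eqref{ten} gives
\[
\limsup_{T\to\infty}\frac1T\int_{\theta T}^TQ(\rho,t)\,dt\le C\big(K^{-2}+K\theta^{2/3}+\rho^{-\delta}\big).
\]

For each $n$, choose $K$ and $\theta$ with $K^{-2}+K\theta^{2/3}\le2^{-n}$, and then choose $T$ large. We obtain a time $t_n\ge n$ at which
\[
\sum_{l=0}^n2^{l\delta/2}Q(2^lC_1,t_n)\le C,\qquad\int z(t_n)\,dx\ge M_2'/2>0 .
\]
In case (B) the second inequality follows from \eqref{rad}. Hence there are $\rho_0$ and points $X_n$ such that, for large $n$, $u_1(t_n)$ has mass at least $M_1/2$ within distance $\rho_0$ of $X_n$. The bound on $Q$ then shows that $z(X_n+\cdot,t_n)$ is tight. The same bound shows in turn that $u_1(X_n+\cdot,t_n)$ is tight.
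\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{thA}.}} Take any free energy solution with masses $(M_1,M_2)$. Lemmas \ref{tight} and \ref{crit} give a stationary state with these masses, and uniform convergence to it up to translations. Since the masses agree, the convergence also holds in $L^1$. The remaining properties of $\bU$ are in Lemmas \ref{sym} and \ref{uniq}. \qed

\medskip
\noindent\textbf{\emph{Proof of Theorem \ref{thB}.}} Let $M_\infty$ be as in Lemma \ref{desc}, and write $B=B_{M_\infty}(t)$.

Suppose that $M_\infty=M_2$. By \eqref{rad}, $\int(u_2-\Phi_k(u_2))\to0$ for every $k>0$. So every limit in Lemma \ref{lim} has zero second component, and is zero by Lemma \ref{sym}. Thus $\|\bu(t)\|_\infty\to0$. It follows that $\F[\bu(t)]\to0$, which is impossible if $\F[\bu^0]<0$. Lemma \ref{bar} and the equality of the masses give $\|u_2-B\|_1\to0$.

Suppose that $M_\infty<M_2$. Lemmas \ref{tight} and \ref{crit} give $\bU$, $X(t)$ and the uniform convergence. The $L^1$ convergence of $u_1$ follows as before. Write $\tilde U=U_2(\cdot-X(t))$. Then
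\[
(\tilde U+B-u_2)_+\le(\tilde U-u_2)_++(B-u_2)_++\min\{\tilde U,B\}.
\]
The three integrals on the right tend to zero, by the uniform convergence, by Lemma \ref{bar}, and because $\|B\|_\infty\to0$. Since $\tilde U+B$ and $u_2$ have the same mass, $\|u_2-\tilde U-B\|_1\to0$. Finally, \eqref{sat} follows from Lemma \ref{uniq}. \qed

\end{document}
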